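# Directed Steiner Network on surfaces: a short proof from Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiben, Knop, Panolan and Suchý proved that Directed Steiner Network with $q$ terminals can be solved in time $f(q)\,n^{O(c_gq)}$ on graphs of genus $g$, where $c_g=2^{O(g)}$. We give a short elementary proof, which also improves the exponent to $O(q+g)$. The key fact is that every directed cut of a minimal solution has at most $4(q+g)$ arcs. It follows from one application of Euler's formula.

## 1. Introduction

An instance of **Directed Steiner Network** (DSN) consists of an $n$-vertex digraph $G$ with nonnegative arc weights, a set $T\subseteq V(G)$ of $q\ge1$ terminals, and a set $R\subseteq T\times T$ of requests. A *solution* is a subgraph that contains $T$ and a directed $s$–$t$ path for every $(s,t)\in R$. The task is to find a solution of minimum weight. A solution is *minimal* if no proper subgraph is a solution. A feasible instance always has an optimal solution that is minimal.

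### Previous results

Feldman and Ruhl [2] solved DSN in time $n^{O(|R|)}$, which is $n^{O(q^2)}$. Feldmann and Marx [3] showed that minimal solutions have cutwidth at most $7|R|$, and gave a dynamic program for finding optimal solutions of small treewidth.

The main theorem of Eiben, Knop, Panolan and Suchý [1] is that DSN can be solved in time $f(q)\,n^{O(c_gq)}$ when $G$ has genus $g$. Here $c_g=2^{O(g)}$; the 2018 version has $c_g=20^{16g+12}g$. Under the Exponential Time Hypothesis, the exponent cannot be made $o(q)$ even for planar graphs [4]. The paper [1] also contains an independent lower bound for general graphs, which we do not revisit.

The proof in [1] bounds the treewidth of a minimal solution. It classifies the vertices along terminal-to-terminal paths, shows by case analysis that long stretches form ladders, and shortens the ladders by a replacement argument using monadic second-order logic. It then applies a grid theorem for $K_{3,k}$-minor-free graphs and Eppstein's diameter–treewidth theorem. I know of no other proof and no better dependence on $g$. The later classification of planar DSN by Galby, Kisfaludi-Bak, Marx and Sharma [5] uses the theorem as a black box.

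### What is new

A digraph has *cutwidth* at most $w$ if its vertices can be ordered so that at most $w$ arcs, counting both directions, join any prefix to the remaining vertices. Cutwidth is an upper bound on pathwidth, and hence on treewidth.

**Theorem 1.** A minimal solution with $q$ terminals and genus at most $g$ has cutwidth at most $\min\{35(q+g),\,11q^2\}$.

**Theorem 2.** DSN can be solved in time $f(q)\,n^{O(q+g)}$, where $g$ is the genus of $G$, the function $f$ is computable, and the constant in the exponent is absolute.

These imply the treewidth bound and the main theorem of [1], with $q+g$ in place of $2^{O(g)}q$. Genus means orientable genus; Section 5 extends the results to nonorientable surfaces.

The new ingredient is the bound on directed cuts in Section 2. It replaces the whole structural analysis of [1]. Sections 3 and 4 follow the approach of Feldmann and Marx [3], and we prove them in full. Theorem 1 uses nothing deeper than Euler's formula. Theorem 2 also uses a standard algorithm to compute $g$ if $g$ is not supplied.

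## 2. Directed cuts are small

A *directed cut* is a partition $(X,Y)$ of the vertices with no arc from $Y$ to $X$. Its *cut arcs* are the arcs from $X$ to $Y$. A directed walk crosses such a cut at most once.

In a minimal solution every arc $e$ is *essential*: for some request $(s,t)$, every directed $s$–$t$ walk uses $e$. Likewise, every non-terminal lies on a path serving a request.

We use the following standard facts about a nonempty multigraph $F$ embedded in the oriented surface of genus $g$. The graph need not be connected.

- At least $|E(F)|-|V(F)|+2-2g$ faces are open discs. Indeed, Euler's formula says $|V(F)|-|E(F)|+\sum_\phi\chi(\phi)=2-2g$. A face $\phi$ has $\chi(\phi)=1$ if it is a disc, and $\chi(\phi)\le0$ otherwise.
- A disc face is bounded by a single closed walk, which ignores arc directions. We traverse it with the face on our left. It therefore passes an arc backwards exactly when the face lies on the right of that arc.
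- A boundary walk contained in a subtree of $F$ is the tour around that subtree, so it visits every vertex of the subtree.

**Lemma 3.** In a minimal solution $H$ with $q$ terminals and genus at most $g$, every directed cut has at most $4(q+g)$ arcs.

**Proof.** Let $(X,Y)$ be a directed cut with $N$ arcs. We split vertices so that the two sides become at most $q$ trees in total, and then count faces. New vertices stay on the side of the vertices they come from, and we keep the names $X$ and $Y$.

**Step 1: make the graph acyclic and add roots.** Each strong component of $H$ lies on one side of the cut. Contract each one, deleting loops and keeping parallel arcs. To each resulting vertex that contains a terminal, attach a new vertex of degree one, called a *root*. Direct the new arc away from the root in $X$, and towards the root in $Y$.

The result $D$ is acyclic, is embedded in the same surface, and has $k\le q$ roots. Every non-root in $X$ has an entering arc, and every non-root in $Y$ has a leaving arc. Contracting strong components creates no new way to avoid a cut arc, so:

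> **(A)** For every cut arc $e$ there are roots $s\in X$ and $t\in Y$ such that $s$ reaches $t$ in $D$ but not in $D-e$.

**Step 2: split into trees.** At each non-root $v\in X$, break the clockwise cyclic order of its arcs just *before each entering arc*. Give each resulting interval its own copy of $v$, and pull the copies slightly apart. For example, the order (in, out, out, in, in, out) gives three copies: (in, out, out), (in) and (in, out). Similarly, split each non-root $v\in Y$ by breaking the clockwise order just *after each leaving arc*. Call the resulting embedded digraph $F$. It has the same arcs as $D$.

At the head of an arc, the corner just before it in clockwise order lies on its right. For $v\in X$ these are exactly the corners that we opened, and they now communicate through the space vacated by $v$. Hence:

> **(B)** For each $v\in X$, all arcs that enter $v$ in $D$ have the same face of $F$ on their right.

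Reversing all arcs and also the orientation of the surface exchanges the roles of $X$ and $Y$, and exchanges the two splitting rules. It leaves the right side of every arc unchanged. We use this symmetry below.

The graph $F$ is acyclic. Each non-root in $X$ has exactly one entering arc, and each non-root in $Y$ has exactly one leaving arc. So $F[X]$ is a forest of out-trees and $F[Y]$ is a forest of in-trees, with one root in each tree. Thus
$$|E(F)|-|V(F)|=N-k. \tag{1}$$

**Step 3: the boundary walk of a disc face that meets no root crosses the cut at least four times.** Let $\phi$ be such a face and $W$ its boundary walk. If $W$ used at most one distinct cut arc, it would lie in one of our trees, or in two of them joined by an arc. It would then visit a root. Since the number of crossings is even, only one case remains to be excluded: $W$ crosses exactly twice, entering $X$ backwards along an arc $e$ and leaving $X$ forwards along an arc $e'\ne e$.

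Take $s,t$ as in (A) for $e$. We show that $s$ reaches the tail of $e'$ in $D$.

Let $P$ be a directed path of $D$ that starts at $s$ and ends with $e$. Let $a$ be the first arc of $P$ that has $\phi$ on its right in $F$; it exists because $e$ is such an arc. Let $v$ be the tail of $a$ in $D$, and $v'$ its tail in $F$. The walk $W$ passes $a$ backwards and arrives at $v'$, so $v$ is not a root.

The arc preceding $a$ on $P$ enters $v$ and does not have $\phi$ on its right. By (B), neither does the unique arc entering $v'$. So $W$ never moves from $v'$ to its parent. After arriving at $v'$, it therefore stays in the subtree below $v'$ until it leaves $X$ along $e'$. Hence $v$, and so also $s$, reaches the tail of $e'$ in $D$.

Under the symmetry of Step 2, $e$ remains the only cut arc with $\phi$ on its right. The same argument therefore shows that the head of $e'$ reaches $t$ in $D$. We obtain a directed $s$–$t$ walk through $e'$. It crosses the cut only once, so it avoids $e$. This contradicts (A).

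**Step 4: count.** By (1), $F$ has at least $N-k+2-2g$ disc faces. Roots have degree one, so at most $k$ faces meet a root. The boundary of every other disc face crosses the cut at least four times, while each cut arc has only two sides. Therefore
$$4(N-2k+2-2g)\le 2N,$$
which gives $N\le4(k+g-1)\le4(q+g)$. ∎

## 3. From directed cuts to cutwidth

We order the strong components topologically and then order the vertices inside each component. This plan, and the ordering in the next lemma, are due to Feldmann and Marx [3]. We justify the ordering by a short flow argument.

**Lemma 4.** Let $K$ be a strongly connected digraph and $\emptyset\neq Q\subseteq V(K)$. Suppose that after deleting any one arc, some vertex of $Q$ cannot reach some other vertex of $Q$. Then $K$ has cutwidth at most $3|Q|$.

**Proof.** Fix $r\in Q$. Choose in $K$ an out-tree $A^+$ and an in-tree $A^-$, both rooted at $r$, containing $Q$, and having all their leaves in $Q$. By hypothesis, every arc of $K$ lies in $A^+$ or $A^-$. Let $K'$ be obtained from $K$ by reversing all arcs outside $A^+$.

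We claim that $K'$ is acyclic. Send one unit of flow along $A^-$ from each vertex of $Q\setminus\{r\}$ to $r$. A directed cycle of $K'$ must contain a reversed arc, since $A^+$ is acyclic. Let $e$ be a reversed arc of the cycle with the least flow, say $\varepsilon$. Subtract $\varepsilon$ from the flow on the reversed arcs of the cycle, and add $\varepsilon$ on its other arcs. This gives a nonnegative flow in $K$ with the same supplies and demand, and with no flow on $e$. So every vertex of $Q$ reaches $r$ in $K-e$. Also $A^+\subseteq K-e$, which contradicts the hypothesis.

Order the vertices topologically in $K'$, and let $Z$ be a prefix. In $K$, every arc leaving $Z$ belongs to $A^+$, and no arc of $A^+$ enters $Z$. Since $A^+$ is a union of at most $|Q|$ directed paths, at most $|Q|$ arcs leave $Z$.

Every arc entering $Z$ belongs to $A^-$. Each component of $A^--Z$ is an in-tree, so it contains the tail of at most one such arc. Each component also contains a leaf of $A^-$ or the head of an arc leaving $Z$. So there are at most $2|Q|$ components, and at most $2|Q|$ arcs enter $Z$. ∎

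**Proof of Theorem 1.** Let $H$ be the minimal solution, and let $N$ be the largest number of arcs in a directed cut of $H$. Lemma 3 gives $N\le4(q+g)$. Also $N\le q^2$, because the arcs of $H$ are covered by one directed path per request.

List the strong components $K_1,\dots,K_m$ in topological order. For $0\le i\le m$, let $C_i$ be the set of arcs leaving $K_1\cup\dots\cup K_i$. Then $|C_i|\le N$. Let $Q_i$ consist of the vertices of $K_i$ that are terminals or ends of arcs in $C_{i-1}\cup C_i$. Then $1\le|Q_i|\le q+2N$.

A path that serves a request and meets $K_i$ does so in a single subpath with both ends in $Q_i$. By minimality of $H$, the pair $(K_i,Q_i)$ therefore satisfies the hypothesis of Lemma 4. Order each $K_i$ by that lemma and concatenate the orders.

If a prefix ends in $K_i$, every arc crossing it lies in $K_i$, $C_{i-1}$ or $C_i$. So the cutwidth is at most
$$3(q+2N)+2N=8N+3q\le\min\{35(q+g),\,11q^2\}.\qquad∎$$

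## 4. The algorithm

**Proof of Theorem 2.** Suppose first that $g$ is given, and put $w=\min\{35(q+g),11q^2\}$.

A *state* is a pair $(B,\rho)$, where $T\subseteq B\subseteq V(G)$, $|B\setminus T|\le w+1$, and $\rho$ is a reflexive transitive relation on $B$. There are three kinds of moves between states:

- *Introduce* a vertex into $B$, related only to itself, at cost $0$.
- *Buy* an arc $uv$ of $G$ with $u,v\in B$, at the cost of its weight. Add $(u,v)$ to $\rho$ and take the transitive closure.
- *Forget* a non-terminal of $B$ and restrict $\rho$, at cost $0$.

Using Dijkstra's algorithm, find a cheapest sequence of moves from $(T,=)$ to a state with $R\subseteq\rho$. Output the bought arcs, together with the terminals. If there is no such sequence, report that the instance is infeasible.

Every pair in $\rho$ is always joined by a directed path of bought arcs. So the output is a solution whose weight is at most the cost of the sequence.

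Conversely, let $H$ be a minimal optimal solution. By Theorem 1 it has a vertex order $v_1,v_2,\dots$ of cutwidth at most $w$. For $i=1,2,\dots$, do the following:

1. Introduce $v_i$, unless it is a terminal.
2. Buy all arcs of $H$ between $v_i$ and earlier vertices.
3. Forget each non-terminal with no neighbour in $H$ later than $v_i$.

At most $w$ non-terminals remain after each round, so all these moves are legal. No vertex is introduced twice, so $\rho$ is always exactly the reachability relation of the bought arcs, restricted to $B$. The sequence thus ends with $R\subseteq\rho$, and its cost is the weight of $H$. Hence the output is optimal.

There are at most $2^{(q+w+1)^2}(n+1)^{w+1}$ states. The running time is therefore $2^{O(q^4)}n^{O(q+g)}$. For fixed $g$ it is $2^{O(q^2)}n^{O(q)}$.

If $g$ is not given, note that $w$ depends only on $q$ and $\min\{g,q^2\}$. Embeddability in a surface of genus $h$, orientable or not, can be tested in time $f_0(h)\,n^{O(1)}$ for a computable function $f_0$ [7, 8]. Testing $h=0,\dots,q^2$ determines $w$ within the claimed time. ∎

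## 5. Complements

The proof of the main theorem is complete. We add three short observations.

**Nonorientable surfaces.** Suppose a minimal solution $H$ embeds in the sphere with $g\ge1$ crosscaps. Lift $H$ to the orientable double cover, which has genus $g-1$. For each request, lift one path serving it, and make the ends of the lifted path a new request. There are at most $2q$ new terminals.

Let $H^*$ be a minimal solution to these requests inside the lifted graph. Its projection serves all the original requests, so it contains every arc of $H$. A directed cut of $H$ thus pulls back to a directed cut of $H^*$ with at least as many arcs. By Lemma 3 it has at most $4(2q+g)$ arcs. Theorems 1 and 2 follow as before, with $67$ in place of $35$.

**Tightness.** Direct a complete bipartite graph from one side to the other, and make every arc a request. This is a minimal solution. The star $K_{1,q-1}$ is planar and has cutwidth at least $(q-1)/2$. The graph $K_{m,m}$ has genus at most $m^2$ and cutwidth at least $m^2/2$. Taking $m=\lfloor\min\{q/2,\sqrt g\}\rfloor$ shows that Theorem 1 is optimal up to a constant factor.

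**Reachability-preserving minors.** A *reachability-preserving minor* of $(G,T)$ is obtained by deletions and arc contractions, keeps the terminals distinct, and has the same reachability relation on $T$. For planar digraphs, Goranci, Henzinger and Peng [6] showed that $O(q^2\log q)$ non-terminals suffice and that $\Omega(q^2)$ can be necessary. Lemma 3 closes this gap.

**Corollary 5.** Every digraph of genus $g$ with $q$ terminals has a reachability-preserving minor with at most $4q(q+g)$ non-terminals.

**Proof.** Request all terminal pairs $(s,t)$ such that $s$ reaches $t$, and take a minimal solution $H$. Label each vertex $v$ by the nonempty set $S(v)$ of terminals that reach it in $H$. Labels can only grow along arcs. So for $1\le j<q$, the set $\{v:|S(v)|\le j\}$ and its complement form a directed cut. Every arc whose ends have different labels lies in one of these cuts. By Lemma 3 there are at most $4q(q+g)$ such arcs.

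Repeatedly contract an arc whose ends have the same label and are not both terminals, keeping the label and deleting loops. This destroys no connection between terminals. It also creates none: labels still only grow along arcs, so if $s$ now reaches $t$, then $s\in S(s)\subseteq S(t)$. At the end, every non-terminal is the head of an arc whose ends have different labels. ∎

Eiben et al. [1] also ask whether the exponent $O(q)$ is achievable for graphs excluding a fixed minor. We do not settle this. By Sections 3 and 4, it would suffice to prove an $O(q)$ bound in Lemma 3 for those graphs.

## References

1. E. Eiben, D. Knop, F. Panolan, O. Suchý. Complexity of the Steiner Network Problem with Respect to the Number of Terminals. *STACS 2019*, LIPIcs 126, 25:1–25:17. arXiv:1802.08189.
2. J. Feldman, M. Ruhl. The Directed Steiner Network Problem is Tractable for a Constant Number of Terminals. *SIAM J. Comput.* 36 (2006).
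3. A. E. Feldmann, D. Marx. The Complexity Landscape of Fixed-Parameter Directed Steiner Network Problems. *ICALP 2016*. Full version: arXiv:1707.06808.
4. R. Chitnis, A. E. Feldmann, M. Hajiaghayi, D. Marx. Tight Bounds for Planar Strongly Connected Steiner Subgraph with Fixed Number of Terminals (and Extensions). *SIAM J. Comput.* 49 (2020). arXiv:1911.13161.
5. E. Galby, S. Kisfaludi-Bak, D. Marx, R. Sharma. Subexponential Parameterized Directed Steiner Network Problems on Planar Graphs: A Complete Classification. *ICALP 2024*. arXiv:2208.06015.
6. G. Goranci, M. Henzinger, P. Peng. Improved Guarantees for Vertex Sparsification in Planar Graphs. *SIAM J. Discrete Math.* 34 (2020). arXiv:1702.01136.
7. B. Mohar. A Linear Time Algorithm for Embedding Graphs in an Arbitrary Surface. *SIAM J. Discrete Math.* 12 (1999).
8. K. Kawarabayashi, B. Mohar, B. Reed. A Simpler Linear Time Algorithm for Embedding Graphs into an Arbitrary Surface and the Genus of Graphs of Bounded Tree-Width. *FOCS 2008*.
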